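\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\tr}{\mathrm{tr}}

\title[Twisted property (T)]{On twisted property (T) for arbitrary Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Property (T), non-unitary representation, Kazhdan projection, strong property (T)}

\begin{document}

\begin{abstract}
We determine all the pairs $(G,\rho)$, with $G$ locally compact and $\rho$ irreducible of finite dimension, for which $G$ has property (T) twisted by $\rho$ in the sense of Gomez-Aparicio. This happens exactly when $G$ has property (T) and the only operators with bounded orbit under conjugation by $\rho(G)$ are the scalars. Without the second condition, property (T) is still equivalent to $\rho$ defining a direct summand of the twisted group algebra. We also prove twisted versions of Banach property (T) and of Lafforgue's strong property (T).
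\end{abstract}

\maketitle

\section*{Introduction}

Kazhdan's property (T) \cite{Ka} requires the trivial representation $1_G$ of a locally compact group $G$ to be an isolated point of $\widehat G$. By a theorem of Wang \cite{Wa}, one may replace $1_G$ here by any irreducible unitary representation of finite dimension. By a theorem of Akemann and Walter \cite{AW} (see also \cite{Va}), property (T) amounts to the existence of an element $p\in C^*(G)$ which acts in each unitary representation $\pi$ as the orthogonal projection $P_\pi$ onto the invariant vectors. Gomez-Aparicio \cite{Go1} proposed the following analogue for representations that need not be unitary.

\begin{Def}
Let $(\rho,V)$ be an irreducible finite-dimensional representation of $G$. The algebra $\A_G$ is obtained by completing $C_c(G)$ in the norm $\sup_\pi\|(\rho\otimes\pi)(f)\|$, where $\pi$ runs over the unitary representations of $G$. The group $G$ has \emph{property (T) twisted by $\rho$} if some idempotent $p_G\in\A_G$ satisfies $\rho(p_G)=\Id$ and vanishes in $\rho\otimes\pi$ whenever $\pi$ is unitary without non-zero invariant vectors.
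\end{Def}

The main theorem of \cite{Go1} establishes this property, for every $\rho$, when $G$ is a connected, simply connected, semisimple real algebraic group whose simple factors have higher rank or are locally $Sp(n,1)$, $n\geq2$, or $F_{4(-20)}$. The same paper treats their cocompact lattices, and leaves open whether every Kazhdan group has the property for every $\rho$. We show that there is exactly one obstruction. Put
$$\alpha_g(T)=\rho(g)T\rho(g)^{-1},\qquad D_\rho=\{T\in\End(V)\mid \sup_{g\in G}\|\alpha_g(T)\|<\infty\}.$$

\begin{Theorem}\label{main}
Let $G$ be a locally compact group and $\rho$ an irreducible finite-dimensional representation of $G$.
\begin{enumerate}
\item $G$ has property (T) if and only if $\A_G=\Ker(\rho)\oplus I$ for some closed two-sided ideal $I$.
\item $G$ has property (T) twisted by $\rho$ if and only if $G$ has property (T) and $D_\rho=\CC\,\Id$.
\end{enumerate}
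\end{Theorem}

For unitary $\rho$, part (1) is Wang's theorem. The condition $D_\rho=\CC\,\Id$ is automatic for the groups of \cite{Go1}. It also holds for the restrictions of their representations to all lattices, cocompact or not, and to Zariski dense subgroups. It holds for any group when $\rho$ is \emph{strongly irreducible} (no finite non-empty family of proper non-zero subspaces is permuted by $G$) and \emph{proximal} (some $\rho(a)$ has a simple eigenvalue strictly larger in modulus than the others). On the other hand it fails for some unbounded $\rho$ when $G=SL_3(\ZZ)$, so the question of \cite{Go1}, taken literally, has a negative answer.

We then allow $\pi$ to be a representation on a Banach space $X$. An operator $P$ is a \emph{Kazhdan projection} for $\pi$ if $\pi(g)P=P\pi(g)=P$ for all $g$ and $P$ is a norm limit of operators $\pi(f_n)$, with $f_n\in C_c(G)$ and $\int f_n=1$. We say that $P$ \emph{can be twisted by $\rho$} if there are $f'_n\in C_c(G)$ such that, in norm,
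$$\rho(f'_n)\to\Id\qquad\text{and}\qquad(\rho\otimes\pi)(f'_n)\to\Id\otimes P.$$
When $G$ is compactly generated, $\ell$ denotes the word length of a compact symmetric generating set. We use Lafforgue's strong property (T) \cite{La} in the following form, which holds for higher rank groups and their lattices by \cite[Theorem 1.3]{Sa}.

\smallskip\noindent
$(\mathrm S_s)$ \emph{There are compactly supported probability measures $\mu_n$ such that, for every Hilbert space representation $\pi$ with $\sup_g e^{-s\ell(g)}\|\pi(g)\|<\infty$, the operators $\pi(\mu_n)$ converge in norm to a Kazhdan projection.}

\begin{Theorem}\label{banach}
Let $(\pi,X)$ be a representation of $G$ with a Kazhdan projection $P$. Then $P$ can be twisted by $\rho$ in each of the following cases.
\begin{enumerate}
\item $D_\rho=\CC\,\Id$, the space $X$ is superreflexive, and $\pi$ is uniformly bounded.
\item $D_\rho=\CC\,\Id$, the group $G$ satisfies $(\mathrm S_s)$ for some $s>0$, the space $X$ is Hilbert, and $\|\pi(g)\|\leq Le^{s\ell(g)/2}$ for some $L$.
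\item $G$ is compactly generated, $\rho$ is strongly irreducible and proximal, $X$ is arbitrary, and for some $L$, some $0<t\leq1$ and some probability measures $\mu_n$ supported in $\{\ell\leq n\}$,
$$\|\pi(\mu_n)-P\|\leq Le^{-tn},\qquad\|\pi(g)\|\leq Le^{\kappa t\ell(g)}.$$
Here $\kappa>0$ is a constant depending only on $G$, $\ell$ and $\rho$.
\end{enumerate}
\end{Theorem}

Case (1) covers the isometric representations of second countable Kazhdan groups on $L^p$, $1<p<\infty$, by \cite{BFGM,DN}. Applied to direct sums, case (2) gives a single sequence $f'_n$ for each $L$, that is, a twisted strong property (T). Case (3) applies to the Banach results of \cite[Theorems 1.4 and 1.5]{Sa}. With the recent estimate of Yao \cite{Ya}, it covers $SL_3(\ZZ)$, any irreducible algebraic $\rho$ and any space of non-trivial type. Some hypothesis on $X$ or on $\rho$ beyond $D_\rho=\CC\,\Id$ is needed (Remark \ref{sharp}).

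From \cite{Go1} we keep two ideas: taking limits of $\rho(g)/\|\rho(g)\|$, and using the simplicity of $\End(V)$. The proof given there rests on $K$-types and on the uniform decay of matrix coefficients \cite{Co}, which a general Kazhdan group does not have. We replace them by the Jacobs--de Leeuw--Glicksberg decomposition \cite{DG} and the Hahn--Banach theorem.

The later papers \cite{Go2,Go3} study the Baum--Connes morphism for twisted algebras. Strong property (T) does not apply directly to $\rho\otimes\pi$, whose growth is in general not small, and it fails for infinite hyperbolic groups \cite{La}. The cohomological property $F\otimes H$ of Fisher and Hitchman \cite{FH} is a different notion: it fails for $SL_3(\mathbb R)\ltimes\mathbb R^3$, which by Theorem \ref{main} has property (T) twisted by every $\rho$.

\section{Twisted property (T)}

\noindent{\bf Definitions and terminology.}
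Representations are complex and strongly continuous. Throughout, $(\rho,V)$ is irreducible of dimension $m$, and $V$ carries a hermitian norm. By Burnside's theorem, $\rho(G)$ spans $\End(V)$ and $\rho(C_c(G))=\End(V)$. Let $u$ be the universal unitary representation of $G$. The map
$$f\mapsto\int_G f(g)\,\rho(g)\otimes u_g\,dg$$
identifies $\A_G$ with a closed subalgebra of $\End(V)\otimes C^*(G)$.

\begin{Def}
For a unitary representation $(\pi,H)$, the \emph{isotypic subspace} $W_\pi\subset V\otimes H$ is the linear span of the images of the intertwiners $J$ from $\rho$ to $\rho\otimes\pi$.
\end{Def}

\begin{Remark}\label{inter}
An intertwiner satisfies $(\rho\otimes\pi)(x)J=J\rho(x)$ for all $x\in\A_G$. Write $(T\otimes\xi)\cdot v=Tv\otimes\xi$. The intertwiners are the maps $v\mapsto Z\cdot v$, where $Z\in\End(V)\otimes H$ is invariant under $\alpha\otimes\pi$. Such a $Z$ is also a $G$-map $\End(V)^*\to H$. Hence $W_\pi=0$ if $\pi$ has no finite-dimensional subrepresentation. Moreover the irreducible $\pi$ with $W_\pi\neq0$ are quotients of $\End(V)^*$, so they are finite-dimensional and finite in number.
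\end{Remark}

We begin with the easy half of Theorem \ref{main}.

\begin{Proposition}\label{necessary}
If $\A_G=\Ker(\rho)\oplus I$ for a closed two-sided ideal $I$, then $G$ has property (T). If $G$ has property (T) twisted by $\rho$, then $G$ has property (T) and $D_\rho=\CC\,\Id$.
\end{Proposition}

\begin{proof}
Let $q$ be the unit of $I\simeq\End(V)$. The range of $(\rho\otimes\pi)(q)$ is an $\A_G$-module killed by $\Ker(\rho)$. If it is non-zero, it contains a copy of $V$, and so $W_\pi\neq0$. Let $x\in C^*(G)$ be a diagonal entry of $q$. The set $\{\pi\in\widehat G\mid\pi(x)\neq0\}$ is open and contains $1_G$. By Remark \ref{inter} it is a finite set of finite-dimensional representations, and these are closed points. So $1_G$ is isolated.

Now assume twisted property (T). A diagonal entry of $p_G$ isolates $1_G$ in the same way. The action of $G$ on $D_\rho$ is bounded, hence unitary for some inner product. The traceless part $D_0$ of $D_\rho$ has no non-zero invariant vector, by Schur's lemma. Let $\pi$ be the contragredient of $D_0$, and $J$ the intertwiner given by the canonical element of $D_0\otimes D_0^*$. Then $J=J\rho(p_G)=(\rho\otimes\pi)(p_G)J=0$, so $D_0=0$.
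\end{proof}

\begin{Proposition}\label{criteria}
We have $D_\rho=\CC\,\Id$ in each of the following cases.
\begin{enumerate}
\item Every finite-dimensional unitary representation of $G$ is trivial.
\item $\alpha(G)$ has the same real Zariski closure in $GL(\End(V))$ as a connected semisimple Lie subgroup $S$ without compact factors.
\item $\rho$ is strongly irreducible and proximal.
\end{enumerate}
\end{Proposition}

\begin{proof}
In case (1), $G$ acts trivially on $D_\rho$, and Schur's lemma applies. In case (2), preserving $D_\rho$ and an inner product on it is a Zariski closed condition. So $S$ acts unitarily on $D_\rho$, hence trivially, and the same follows for $G$.

In case (3), note first that
\begin{equation}\label{orbit}
\begin{array}{c}\text{the orbit of a non-zero $\lambda\in V^*$ lies in}\\ \text{no finite union of proper subspaces.}\end{array}
\end{equation}
Indeed, the smallest finite union of subspaces containing the orbit is invariant, and $\rho^*$ is strongly irreducible. Let $z$ be the dominant eigenvalue of a proximal $\rho(a)$. Then $E_k=z^{-k}\rho(a)^k$ tends to a rank one projection $E$, whose kernel is that of a form $\lambda$. For $T\in D_\rho$ we have $E_kT=\alpha_{a^k}(T)E_k$, so $ET=T'E$ for some $T'$. Thus $\lambda$ is an eigenvector of the transpose of $T$. Since $D_\rho$ is $\alpha$-invariant, so is every $\lambda\circ\rho(g)$. By \eqref{orbit}, $T$ is scalar.
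\end{proof}

\begin{Remark}
Case (1) includes the connected semisimple Lie groups without compact factors, and $SL_n(\mathbb R)\ltimes\mathbb R^n$ for $n\geq2$. Case (3) includes the action of $\mathrm{Aut}(F_n)$ on $\CC^n$; this group has property (T) for $n\geq6$ \cite{KKN}.

In the other direction, let $G=SL_3(\ZZ)$ and $\rho=\rho_0\otimes\tau$, where $\rho_0$ is the standard representation and $\tau$ is an irreducible representation of $SL_3(\ZZ/2\ZZ)$ of dimension $>1$. As $\Ker(\tau)$ acts irreducibly on $\CC^3$, the representation $\rho$ is irreducible. It is unbounded, and $D_\rho$ contains $\Id\otimes T$ for every $T$. So $G$ does not have property (T) twisted by $\rho$.
\end{Remark}

\noindent{\bf Relation with K-theory.}
The next two propositions use the results of Section 2, which do not depend on them. Let $L_G$ be the regular representation, and $\A^r_G$ the completion of $C_c(G)$ for $\|(\rho\otimes L_G)(f)\|$. The following was obtained in \cite{Go1} assuming twisted property (T).

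\begin{Proposition}
For every non-compact Kazhdan group $G$ and every $\rho$, the kernel of $K_0(\A_G)\to K_0(\A_G^r)$ contains an element of infinite order.
\end{Proposition}

\begin{proof}
Let $q$ be the idempotent of Theorem \ref{idem}. As $L_G$ has no finite-dimensional subrepresentation, $q$ maps to $0$ in $\A_G^r$. But $\rho_*[q]=m$ in $K_0(\End(V))=\ZZ$.
\end{proof}

\noindent{\bf Heredity property.}
Let $\Gamma$ be a closed subgroup such that $G/\Gamma$ carries an invariant probability measure. We do not assume that $\Gamma$ is cocompact. The next lemma uses an argument of Furstenberg \cite{Fu}.

\begin{Lemma}\label{bounded}
If $T\in\End(V)$ has a bounded $\Gamma$-orbit, then $T\in D_\rho$.
\end{Lemma}

\begin{proof}
On the space of operators with bounded $\Gamma$-orbit, $\Gamma$ acts through a relatively compact group. So $T$ lies in the support of a compactly supported $\Gamma$-invariant probability measure $\nu_0$. The measure $\nu=\int_{G/\Gamma}(\alpha_g)_*\nu_0$ is $G$-invariant and also has $T$ in its support. Let $Z$ be the span of this support.

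Suppose that $\alpha|_Z$ is unbounded. Choose $g_n$ such that $\|\alpha_{g_n}|_Z\|\to\infty$ and the normalized operators converge to some $\beta\neq0$. Then $\alpha_{g_n}$ tends to infinity pointwise on $Z\setminus\Ker(\beta)$. By invariance of $\nu$, every ball has measure at most $\nu(\Ker(\beta))<1$, which is absurd.
\end{proof}

\begin{Proposition}
$G$ has property (T) twisted by $\rho$ if and only if $\rho|_\Gamma$ is irreducible and $\Gamma$ has property (T) twisted by $\rho|_\Gamma$.
\end{Proposition}

\begin{proof}
Property (T) holds for $G$ if and only if it holds for $\Gamma$ \cite[Theorem 1.7.1]{BHV}. By Theorem \ref{main} and Lemma \ref{bounded}, it only remains to show that $\rho|_\Gamma$ is irreducible when $G$ has the twisted property.

Let $W\subset V$ be $\Gamma$-invariant and let $0\neq w\in W$. The functions $F\in V\otimes L^2(G/\Gamma)$ with $F(g\Gamma)\in\rho(g)W$ almost everywhere form a closed $G$-invariant subspace. It is therefore stable under $p_G$, which sends $F$ to the constant $\int F$. Take for $F(g\Gamma)$ the orthogonal projection of $w$ onto $\rho(g)W$. Then $\langle\int F,w\rangle=\int\|F\|^2>0$. So $\int F$ is a non-zero vector of the $G$-invariant subspace $\bigcap_g\rho(g)W$, and $W=V$.
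\end{proof}

\section{The case of arbitrary Kazhdan groups}

\begin{Theorem}\label{idem}
If $G$ has property (T), there is a central idempotent $q\in\A_G$ such that $\rho(q)=\Id$ and $(\rho\otimes\pi)(q)$ has range $W_\pi$ for every unitary $\pi$. If $D_\rho=\CC\,\Id$, then $q=\Id\otimes p$.
\end{Theorem}

An element of $\Ker(\rho)$ vanishes on every $W_\pi$, so its product with $q$ is zero. Hence $\A_G=\Ker(\rho)\oplus\A_Gq$. Together with Proposition \ref{necessary}, Theorem \ref{idem} thus proves Theorem \ref{main}.

Let $\mathcal N=C^*(G)^{**}$ be the enveloping von Neumann algebra. Let $e\in\mathcal N$ be the central projection onto the sum of the finite-dimensional subrepresentations of $u$. Thus $e\mathcal N=\prod_\sigma\End(H_\sigma)$, where $\sigma$ runs over the finite-dimensional elements of $\widehat G$.

Let $\M$ be the $\sigma$-weak closure of $\A_G$ in $\End(V)\otimes\mathcal N$. It is an algebra, and it is the $\sigma$-weakly closed span of the operators $\rho(g)\otimes u_g$. By the Hahn--Banach theorem,
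\begin{equation}\label{HB}
\M\cap\bigl(\End(V)\otimes C^*(G)\bigr)=\A_G.
\end{equation}
The main step is the following lemma, in which $G$ is any locally compact group.

\begin{Lemma}\label{key}
The space $B=\{A\in\End(V)\mid A\otimes e\in\M\}$ is an $\alpha$-invariant semisimple algebra containing $\Id$. Its commutant $C$ is contained in $D_\rho$.
\end{Lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{idem}]
The algebra $C$ is semisimple and $\alpha$-invariant, and its commutant is $B$. The form $\tr(ST)$ is non-degenerate on $C$. Choose dual bases $(T_i)$ and $(T^i)$ of $C$ for this form, and set
$$\Psi(g)=m\sum_i\alpha_g(T_i)\,T^i.$$
This does not depend on the choice of bases, so $\alpha_h(\Psi(g))=\Psi(hgh^{-1})$. For $T\in C$ we have $\sum_iTT_i\otimes T^i=\sum_iT_i\otimes T^iT$, and hence $\Psi(g)T=\alpha_g(T)\Psi(g)$. So $\rho(g)^{-1}\Psi(g)$ commutes with $C$ and belongs to $B$. Consequently
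\begin{equation}\label{psi}
\Psi(g)\otimes u_ge=(\rho(g)\otimes u_g)\bigl(\rho(g)^{-1}\Psi(g)\otimes e\bigr)\in\M.
\end{equation}

Let $f_n\in C_c(G)$ converge to $p$ in $C^*(G)$, and put
$$q_n=\int_Gf_n(g)\,\Psi(g)\otimes u_g\,dg\ \in\ \End(V)\otimes C^*(G).$$
Since $C\subset D_\rho$, the representation $\beta=\alpha|_C$ is unitary for some inner product. Thus $(\beta\otimes\pi)(f_n)\to P_{\beta\otimes\pi}$ uniformly over all unitary $\pi$. It follows that $q_n$ converges in norm to an element $q\in\End(V)\otimes C^*(G)$, whose action $q_\pi$ on $V\otimes H$ is
\begin{equation}\label{formula}
q_\pi(v\otimes\xi)=m\sum_i\bigl(P_{\beta\otimes\pi}(T_i\otimes\xi)\bigr)\cdot T^iv.
\end{equation}
By Remark \ref{inter}, the range of $q_\pi$ lies in $W_\pi$. In particular $q_\pi=0$ if $\pi$ has no finite-dimensional subrepresentation. So $q=q(\Id\otimes e)=\lim q_n(\Id\otimes e)$, which belongs to $\M$ by \eqref{psi}. By \eqref{HB}, $q\in\A_G$.

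By Schur's lemma, $P_\beta(T)=m^{-1}\tr(T)\Id$. Formula \eqref{formula} for $\pi=1_G$ then gives $\rho(q)=\sum_i\tr(T_i)T^i=\Id$. Hence $q_\pi J=J$ for every intertwiner $J$, and $q_\pi$ is an idempotent with range $W_\pi$.

Conjugating $q_n$ by $\rho(h)\otimes u_h$ amounts to replacing the measure $f_n(g)dg$ by its image under $g\mapsto hgh^{-1}$. The new sequence converges to $u_hpu_h^{-1}=p$, and \eqref{formula} does not depend on the sequence. So $q$ is central.

Finally, if $D_\rho=\CC\,\Id$, then $C=\CC\,\Id$, so $\Psi\equiv\Id$ and $q=\Id\otimes p$.
\end{proof}

To prove Lemma \ref{key} we need a classical fact \cite{DG}, whose short proof we recall.

\begin{Lemma}\label{JdLG}
The projection $e$ lies in the $\sigma$-weak closure of $u(G)$.
\end{Lemma}

\begin{proof}
Let $\pi$ be the restriction of $u$ to the range of $1-e$. It has no finite-dimensional subrepresentation, so $\pi\otimes\overline\pi$ has no non-zero invariant vector. Given vectors $\xi_1,\dots,\xi_k$, put $\zeta=\sum_i\xi_i\otimes\overline{\xi_i}$. The element of least norm in the closed convex hull of the orbit of $\zeta$ is invariant, hence zero. Therefore
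$$\inf_g\sum_{i,j}|\langle\pi(g)\xi_i,\xi_j\rangle|^2=\inf_g\langle(\pi\otimes\overline\pi)(g)\zeta,\zeta\rangle=0.$$
So $u_g(1-e)$ tends weakly to $0$ along some net. A cluster point $y$ of $u_g$ along this net satisfies $y=ye$, and it is unitary on each $H_\sigma$. The closure of $u(G)$ is stable under adjoints and products, so it contains $y^*y=e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
As $e$ is a central projection and $\M$ contains the operators $\rho(g)\otimes u_g$, the space $B$ is an $\alpha$-invariant algebra. Choose a net with $u_{g_j}\to e$. After passing to a subnet, $\rho(g_j)/\|\rho(g_j)\|$ converges to some $A\neq0$, and $A\otimes e\in\M$. So $B\neq0$.

The radical $N$ of $B$ is nilpotent and $\alpha$-invariant. Thus $NV$ is a proper invariant subspace of $V$, and $N=0$. So $B$ is semisimple. Its unit is a non-zero $\alpha$-invariant idempotent, hence equals $\Id$.

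We claim that, for any net $(g_j)$,
\begin{equation}\label{cont}
u_{g_j}e\to e\quad\Longrightarrow\quad\alpha_{g_j}(T)\to T\ \text{ for all }T\in C.
\end{equation}
The subspaces $\rho(g_j)B$ of $\End(V)$ have the same dimension as $B$, and $A\otimes u_{g_j}e\in\M$ for all $A\in\rho(g_j)B$. Since $\M$ is closed, every cluster point of these subspaces in the Grassmannian is contained in $B$, hence equal to $B$. So $\rho(g_j)B\to B$, and there are $b_j\in B$ such that $A_j=\rho(g_j)b_j\to\Id$. For $T\in C$ we have $A_jT=\alpha_{g_j}(T)A_j$. Eventually $A_j$ is invertible and $\alpha_{g_j}(T)=A_jTA_j^{-1}$. This proves \eqref{cont}.

The elements $u_ge$ form a subgroup of the compact group $\prod_\sigma U(H_\sigma)$, whose topology is the $\sigma$-weak topology. Fix $T\in C$. By \eqref{cont}, there is a neighbourhood $U$ of $e$ in this compact group such that $\|\alpha_g(T)\|\leq\|T\|+1$ whenever $u_ge\in U$. The subgroup is precompact, so it is covered by finitely many translates $u_{h_1}U,\dots,u_{h_k}U$ with $h_i\in G$. Hence $\|\alpha_g(T)\|\leq(\|T\|+1)\max_i\|\alpha_{h_i}\|$ for all $g$.
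\end{proof}

The following consequence does not require property (T) either.

\begin{Lemma}\label{ergodic}
Suppose that $D_\rho=\CC\,\Id$, and let $(\pi,H)$ be unitary. Every closed subspace $\mathcal R\subset V\otimes H$ invariant under $\rho\otimes\pi$ is stable under $\Id\otimes P_\pi$.
\end{Lemma}

\begin{proof}
Here $B=\End(V)$, so $\Id\otimes u_ge\in\M$ for all $g$, as in \eqref{psi}. The space $\mathcal R$ is stable under $\M$. For $x\in\mathcal R$, the vector $(\Id\otimes P_\pi)x$ is the element of least norm in the closed convex hull of the vectors $(\Id\otimes\pi(g)\pi(e))x$, and these lie in $\mathcal R$.
\end{proof}

\section{The case of Banach representations}

We now prove Theorem \ref{banach}. The space $V\otimes X$ is normed as the $\ell^2$-sum of $m$ copies of $X$.

\medskip
\noindent{\bf Superreflexive spaces and Hilbert spaces.}
Let $\mathcal C$ be the norm closure of $\pi(C_c(G))$ in $\mathcal L(X)$. We start with a standard description of its dual.

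\begin{Lemma}\label{dual}
Let $X$ be superreflexive and $\omega\in\mathcal C^*$. There is a representation $\pi'$ on a reflexive space $Y$, which is Hilbert if $X$ is, with $\|\pi'(g)\|\leq\|\pi(g)\|$ and the following property. The map $\pi(f)\mapsto\pi'(f)$ extends to a bounded homomorphism $\theta$ on $\mathcal C$, and $\omega(T)=\langle\theta(T)x,y\rangle$ for some $x\in Y$ and $y\in Y^*$.
\end{Lemma}

\begin{proof}
Assume $\|\omega\|\leq1$. By the bipolar theorem, $\omega$ is a pointwise limit of convex combinations of forms $T\mapsto\langle Tx,y\rangle$ with $\|x\|,\|y\|\leq1$. Each such combination is a form of the same kind for the diagonal action on $\ell^2(X)$. So $\omega(T)=\langle\theta_1(T)x_1,y\rangle$, where $\theta_1$ is the action of $\mathcal L(X)$ on an ultrapower $Y_1$ of $\ell^2(X)$. The space $Y_1$ is reflexive, and Hilbert if $X$ is.

Let $Y$ be the closed span of $\theta_1(\mathcal C)Y_1$, let $\theta=\theta_1(\cdot)|_Y$, and let $\pi'(g)=\theta_1(\pi(g))|_Y$. Since $g\mapsto\pi(g)\pi(f)$ is norm continuous for $f\in C_c(G)$, the representation $\pi'$ is strongly continuous and $\pi'(f)=\theta(\pi(f))$. Let $(h_j)$ be a standard approximate unit of $C_c(G)$, and $x\in Y$ a weak cluster point of $\theta_1(\pi(h_j))x_1$. Then $\theta_1(T)x=\theta_1(T)x_1$ for all $T\in\mathcal C$.
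\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}, cases (1) and (2)]
After replacing $\pi$ by $\pi\oplus1_G$, it suffices to show that $\Id\otimes P$ lies in the closure of $(\rho\otimes\pi)(C_c(G))$ in $\End(V)\otimes\mathcal C$.

\emph{An auxiliary unitary representation.} In case (1), let $\mathcal B$ be the space of coefficients of uniformly bounded representations on reflexive spaces. These functions are weakly almost periodic. Let $M$ be the two-sided invariant mean on the algebra of weakly almost periodic functions \cite{Bu}.

In case (2), let $\mathcal B$ be the space of coefficients of the Hilbert space representations $\pi'$ with $\sup_ge^{-s\ell(g)/2}\|\pi'(g)\|<\infty$. Property $(\mathrm S_s)$ applies to the tensor product of one of them with the conjugate of another. So $M(\phi)=\lim\int\phi\,d\mu_n$ exists on the span of the products $\phi_1\overline{\phi_2}$ with $\phi_1,\phi_2\in\mathcal B$.

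In both cases $\mathcal B$ contains the constants and is stable under left and right translations. The form $M$ is invariant under these translations, is non-negative on non-negative functions, and satisfies $M(1)=1$. Let $\mathcal H$ be the separated completion of $\mathcal B$ for the form $M(\phi_1\overline{\phi_2})$, and let $r$ be the action of $G$ on $\mathcal H$ by right translations.

Let $\pi'$ be one of the representations defining $\mathcal B$, and fix $y$. The map $j:x\mapsto\langle\pi'(\cdot)x,y\rangle\in\mathcal H$ intertwines $\pi'$ and $r$. It is bounded: this is clear in case (1), and in case (2) it follows from the boundedness of the Kazhdan projection of $\pi'\otimes\overline{\pi'}$. Hence $r$ is a strongly continuous unitary representation.

Let $\omega\in\mathcal C^*$, and let $\phi=jx\in\mathcal B$ be the coefficient given by Lemma \ref{dual}, so that $\omega(\pi(f))=\int f\phi$. Write $P=\lim\pi(f_n)$ with $\int f_n=1$. Then
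$$P_r\phi=P_r\,r(f_n)\,jx=P_r\,j\,\pi'(f_n)x\longrightarrow P_r\,j\,\theta(P)x.$$
The vector $\theta(P)x$ is invariant, so $j\theta(P)x$ is the constant function $\omega(P)$. Thus
\begin{equation}\label{mean}
P_r\phi=\omega(P)\cdot1.
\end{equation}

\emph{Relations.} Call $\Phi\in\End(V)\otimes\mathcal B$ a \emph{relation} if $\tr(\rho(g)\Phi(g))=0$ for all $g\in G$. Let $\mathcal R$ be the closure of the space of relations in $\End(V)\otimes\mathcal H$, where $\End(V)$ has the Hilbert--Schmidt norm $\|\cdot\|_2$. The maps
$$\Phi\mapsto\rho(h)\Phi(\cdot\,h)\qquad\text{and}\qquad\Phi\mapsto\Phi(h\,\cdot)\rho(h)$$
are bounded and preserve relations. By Burnside's theorem, the constant functions in $\mathcal R$ therefore form a two-sided ideal of $\End(V)$.

This ideal is proper. Indeed, let $(A_k)$ be an orthonormal basis of $\End(V)$, and let $\Phi_k$ be relations. For each $g$, all the $\Phi_k(g)$ are orthogonal to the unit vector $N_g=\rho(g)^*/\|\rho(g)\|_2$. Hence
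$$\sum_k\|A_k-\Phi_k(g)\|_2^2\geq\sum_k|\langle A_k,N_g\rangle|^2=1.$$
Applying $M$, we see that the $A_k$ cannot all lie in $\mathcal R$. As $\End(V)$ is simple, $\mathcal R$ contains no non-zero constant.

\emph{Conclusion.} A bounded linear form on $\End(V)\otimes\mathcal C$ can be written $A\otimes T\mapsto\tr(A\,\Omega(T))$, where $\Omega$ is a matrix with entries in $\mathcal C^*$. Let $\Phi\in\End(V)\otimes\mathcal B$ be the corresponding matrix of coefficients. Suppose that the form vanishes on $(\rho\otimes\pi)(C_c(G))$. Then $\int f(g)\tr(\rho(g)\Phi(g))dg=0$ for all $f$, so $\Phi$ is a relation.

The action $\Phi\mapsto\rho(h)\Phi(\cdot\,h)$ is the tensor product of $\rho$ with $m$ copies of $r$. By Lemma \ref{ergodic} and \eqref{mean}, the constant $\Omega(P)=(\Id\otimes P_r)\Phi$ lies in $\mathcal R$. Hence $\Omega(P)=0$, and the form vanishes on $\Id\otimes P$. The Hahn--Banach theorem finishes the proof.
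\end{proof}

\noindent{\bf Proximal representations.}
In case (3) the functions $f'_n$ are explicit. Keep the notation $a$, $z$, $E_k$, $E$ from the proof of Proposition \ref{criteria}. Write $Ev=\lambda(v)v_0$ with $\|v_0\|=\lambda(v_0)=1$. Fix $\delta,b>0$ such that $\|E_k-E\|=O(e^{-\delta k})$ and $\|\rho(g)^{\pm1}\|\leq e^{b\ell(g)}$.

The next lemma is a weak form of the regularity estimates for random matrix products that go back to Guivarc'h (see \cite{BQ}). We prove it directly by a ping-pong argument.

\begin{Lemma}\label{avoid}
There are $R>0$ and finitely supported probability measures $\nu_n$ on $\{\ell\leq Rn\}$ such that, for every $v\neq0$ in $V$,
$$\nu_n\{w\mid|\lambda(\rho(w)v)|<e^{-Rn}\|v\|\}\leq e^{-n}.$$
\end{Lemma}

\begin{proof}
By \eqref{orbit} we can choose successively $h_1,\dots,h_{3m}\in G$ such that the forms $\lambda_i=\lambda\circ\rho(h_i)$ do not vanish at $v_0$ and any $m$ of them are linearly independent. Take $\varepsilon\in(0,1)$ so small that $|\lambda_i(v_0)|\geq2\varepsilon$ for all $i$ and, for each $v$, the inequality $|\lambda_i(v)|<2\varepsilon\|v\|$ holds for at most $m-1$ indices.

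Let $U_i\subset V^*$ be the closed $\varepsilon$-ball around $\lambda_i$, and let $U=\{\lambda\}\cup\bigcup_iU_i$. For $\lambda'\in U$ we have $|\lambda'(v_0)|\geq\varepsilon$, and
$$\lambda'\circ\rho(a^kh_i)=z^k\lambda'(v_0)\bigl(\lambda_i+o(1)\bigr)$$
uniformly as $k\to\infty$. Fix a large $k$ and put $\gamma_i=a^kh_i$. There is then $c\in(0,1]$ such that, for $\lambda'\in U$, the form $\lambda'\circ\rho(\gamma_i)$ is an element of $U_i$ multiplied by a scalar of modulus at least $c$.

Let $\nu_n$ be the law of $w=\gamma_{i_1}\cdots\gamma_{i_n}$, with independent uniform indices. Put $v_j=\rho(\gamma_{i_{j+1}}\cdots\gamma_{i_n})v$ for $1\leq j\leq n$. Then $|\lambda(\rho(w)v)|\geq c^n|\lambda'(v_j)|$ for some $\lambda'\in U_{i_j}$. So if $|\lambda_{i_j}(v_j)|\geq2\varepsilon\|v_j\|$ for at least one $j$, then
$$|\lambda(\rho(w)v)|\geq c^n\varepsilon\|v_j\|\geq e^{-Rn}\|v\|,$$
where $R\geq\max_i\ell(\gamma_i)$ is a suitable constant. The vector $v_j$ depends only on $i_{j+1},\dots,i_n$. Drawing the indices from right to left, we see that the probability that no such $j$ exists is at most $3^{-n}$.
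\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}, case (3)]
Put $\chi(g)=\lambda(\rho(g)v_0)$, so that $E\rho(g)E=\chi(g)E$. By Lemma \ref{avoid} and Fubini's theorem, there is $w_n$ with $\ell(w_n)\leq Rn$ such that the set
$$F_n=\{g\mid\ell(g)\leq n,\ |\chi(w_ng)|\geq e^{-Rn}\|\rho(g)v_0\|\}$$
has $\mu_n$-measure at least $1-e^{-n}$. On $F_n$ we have
$$\|\rho(w_ng)\|\leq e^{R_1n}|\chi(w_ng)|,\qquad R_1=R+b(R+2).$$
Take an integer $R_2\geq(R_1+1)/\delta$ and put $k=R_2n$. Then, uniformly for $g\in F_n$,
\begin{equation}\label{sandwich}
\frac{\rho(a^kw_nga^k)}{z^{2k}\chi(w_ng)}=\frac{E_k\,\rho(w_ng)\,E_k}{\chi(w_ng)}=E+O(e^{-n}).
\end{equation}
Define a compactly supported complex measure $\eta_n$ by
$$\int\phi\,d\eta_n=\int_{F_n}\frac{\phi(a^kw_nga^k)}{z^{2k}\chi(w_ng)}\,d\mu_n(g).$$
Let $R_3=2R_2\ell(a)+R+1$ and $\kappa=1/(2R_3)$. For $\ell(g)\leq n$, the product of the norms of $\pi(a^kw_n)$, $\pi(g)$ and $\pi(a^k)$ is at most $L^3e^{tn/2}$. Using \eqref{sandwich} and $\mu_n(F_n)\geq1-e^{-n}$, and then the invariance of $P$, we obtain
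\begin{align*}
(\rho\otimes\pi)(\eta_n)&=E\otimes\pi(a^kw_n)\pi(\mu_n)\pi(a^k)+O(e^{tn/2-n})\\
&=E\otimes P+O(e^{-tn/2}).
\end{align*}

Since $\End(V)$ is simple, there are finitely many $\phi_i,\psi_i\in C_c(G)$ with $\sum_i\rho(\phi_i)E\rho(\psi_i)=\Id$. Put $f'_n=\sum_i\phi_i*\eta_n*\psi_i\in C_c(G)$. Using the invariance of $P$ again,
$$(\rho\otimes\pi)(f'_n)=\Id\otimes P+O(e^{-tn/2}).$$
The functions $f'_n$ depend on $\pi$ only through the measures $\mu_n$. So the same estimate applies to $1_G$, and gives $\rho(f'_n)\to\Id$.
\end{proof}

\begin{Remark}\label{sharp}
Neither superreflexivity in case (1) nor proximality in case (3) can simply be dropped. Let $G=Sp(n,1)=KAN$, let $M_0$ be the centralizer of $A$ in $K$, and let $\rho$ be the standard representation on $V=\CC^{2n+2}$. It is strongly irreducible, and $D_\rho=\CC\,\Id$.

The quotient $W=V/\mathfrak nV$ has dimension $2$, and $M_0$ acts irreducibly on it. On the space $Z$ of traceless endomorphisms of $W$, the group $AN$ acts trivially and $M_0$ fixes no non-zero vector. Write $\mathrm{Ind}$ for unnormalized induction from $M_0AN$ to $G$, with continuous functions and the supremum norm over $K$. The representation $\pi$ on $X=\mathrm{Ind}(Z)$ is isometric and has no non-zero $K$-fixed vector. So the Haar measure of $K$ acts as $0$, and $P=0$ is a Kazhdan projection.

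The evaluation map $V\otimes Z\to W$ is onto and splits over $M_0$. Hence $V\otimes X=\mathrm{Ind}(V\otimes Z)$ maps onto $\mathrm{Ind}(W)$, which contains $V$. It follows that $\|\rho(f)\|\leq c\|(\rho\otimes\pi)(f)\|$ for a constant $c$ independent of $f$. So $P$ cannot be twisted by $\rho$.
\end{Remark}

\end{document}
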